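\documentclass[envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\freq}{\mathsf{freq}}
\newcommand{\err}{\texttt{err}}
\newcommand{\done}{\texttt{done}}

\title{Optimal Decompositions for\\ Quantitative Safety and Liveness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Decompositions for Quantitative Safety and Liveness}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Mazzocchi, and Sara\c{c} proved that every quantitative property is
the pointwise minimum of its safety closure and a liveness property. We
strengthen this theorem. Over every complete lattice and every nonunary
alphabet, a property is obtained by clamping, between its co-safety closure and
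its safety closure, a core that is both live and co-live. On continuous modular
lattices, which include all complete total orders, all finite distributive
lattices, and their products, the core satisfies stronger conditions that we
call strong liveness and strong co-liveness. This is optimal: such cores form
the least class for which the decomposition exists. We also determine the cost
of decomposing nondeterministic quantitative automata. For $n$ states, the
liveness part can be built with $2^n+O(n^2)$ states and may need
$2^{n-O(\sqrt n)}$. The lower bound rules out the polynomial-time decomposition
reported in the literature.
\end{abstract}

\section{Introduction}
Safety and liveness distinguish the requirements that finite observations can
refute from those that they cannot. Every boolean property is the intersection
of one requirement of each kind~\cite{AS85}. Henzinger, Mazzocchi, and
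Sara\c{c}~\cite{HMS23} carried this fact over to \emph{quantitative}
properties, which map infinite traces to a complete lattice. They imagine a
\emph{ghost monitor} that reads a trace and knows, after each prefix, which
values of a property $\varPhi$ are still possible. Its upper bounds converge to
the safety closure $\varPhi^*$, and its lower bounds to the co-safety closure
$\varPhi_*$. A property is live if, on every trace whose value is not maximal,
the safety closure lies strictly above the value. Co-liveness is the dual
notion. Their main theorem states that every property can be written as
\[ \varPhi=\varPhi^*\wedge\varLambda \qquad\text{with $\varLambda$ live.} \]

The fewer properties are allowed in the role of $\varLambda$, the stronger such
a theorem is. By this measure, the theorem of~\cite{HMS23} improves on that
of~\cite{LDL17}. It reappears in the journal version~\cite[Thm.~5.13]{BHMS25},
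and to our knowledge it is still the strongest one for general value domains.

Two examples show what it leaves undone. Consider a job that scores $1$ if it
signals $\done$ before any $\err$, scores $0$ if it signals $\err$ before any
$\done$, and otherwise scores the long-run frequency of its productive steps.
The liveness part of~\cite{HMS23} has the value $1$ on all traces that contain
$\done$ or $\err$. So it still reacts to finite observations, although the only
aspect of the job that escapes observation is the frequency. Next, consider a
vector of three boolean requirements: ``never $\err$,'' ``infinitely many
productive steps,'' and ``finitely many productive steps.'' This vector is
live, because its last two coordinates are never true together. It is therefore
its own liveness part, and a plain safety requirement remains inside.

We remove both defects. Our main result (Theorem~\ref{thm:main}) writes every
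property over every complete lattice as
\[ \varPhi=\varPhi^*\wedge(\varPhi_*\vee\varPsi)
   \qquad\text{with $\varPsi$ live \emph{and} co-live.} \]
The property $\varPhi_*\vee\varPsi$ is live too, so the theorem of~\cite{HMS23}
follows, and the new statement is stronger already for boolean and real values.
To handle the second example we introduce \emph{strong} liveness and
co-liveness. On continuous modular lattices the \emph{core} $\varPsi$ can be
chosen strongly live and strongly co-live, and no smaller class of cores
suffices (Theorem~\ref{thm:least}).

For nondeterministic quantitative automata, a safety-liveness decomposition in
polynomial time is reported in~\cite[Thm.~9.11]{BHMS25}. We prove that none
exists: the worst-case size of the liveness part of an $n$-state automaton is
$2^{(1-o(1))n}$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\paragraph*{\bf Overview.}
Section~2 fixes the notation. Section~3 defines strong liveness and
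characterizes it by a cancellation law. Section~4 proves the two-sided
decomposition, shows that it is optimal, and examines its hypotheses. Section~5
gives the bounds for automata. Section~6 lists open questions.

\paragraph*{\bf Related Work.}
The closest work is~\cite{HMS23} and its continuation~\cite{BHMS23,BHMS25},
which adds two stricter notions of liveness; we compare them with ours in
Section~\ref{sec:related}. These papers give the safety-liveness decomposition
and its dual as separate statements, as does the recent boolean
treatment~\cite{AGO26}. Boolean properties that can be neither refuted nor
confirmed in finite time form one of the classes of~\cite{PH18}.

Algebraic versions of the boolean theorem are known for Boolean
algebras~\cite{Gum93}, for modular complemented lattices~\cite{MT03}, where
extremal decompositions are also studied, and for Heyting
algebras~\cite{Mai04}. We assume neither complements nor implications. In their
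place we use maximal relative complements, a standard device from the theory of
essential extensions in modules and lattices~\cite{Ste75}. Splitting the traces
into two dense sets is an idea from the liveness-liveness decompositions
of~\cite{AS85,HMS23}. Our addition is a two-stage use of these tools that
creates liveness without changing any lower bound of the ghost monitor.

The decomposition of B\"uchi automata goes back to~\cite{AS87}. Our upper bound
combines the top-weighted cycles of~\cite{BHMS25,CHMS25} with the subset
construction. Our lower bound is a fooling-set argument~\cite{Bir92}. Lower
bounds for the related task of recognizing bad prefixes of safety properties
appear in~\cite{KL06}.

\section{Quantitative Properties}
Throughout, $\Sigma$ is a finite alphabet with at least two letters. We write
$f,g\in\Sigma^\omega$ for traces, $s,r\in\Sigma^*$ for finite traces, and
$s\prec f$ for the prefix relation. A set of traces is \emph{dense} iff it
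meets $s\Sigma^\omega$ for every $s$. We fix a letter, and let $E$ be the set
of traces in which it occurs infinitely often and $F=\Sigma^\omega\setminus E$.
Both sets are dense, and they remain so if one trace is removed.

A \emph{value domain} $\D$ is a complete lattice with $\bot\neq\top$. We write
$\wedge$ and $\vee$ for the operations called $\min$ and $\max$
in~\cite{HMS23}. The domain is \emph{modular} iff $x\leq z$ implies
$(x\vee y)\wedge z=x\vee(y\wedge z)$. It is \emph{meet-continuous} iff
$x\wedge\sup Y=\sup_{y\in Y}(x\wedge y)$ for every $x$ and every nonempty chain
$Y$. \emph{Join-continuity} is the dual condition, and we call $\D$
\emph{continuous} iff it satisfies both. Complete total orders, finite
distributive lattices, complete Boolean algebras, and all products of these are
continuous and modular.

A \emph{property} is a function $\varPhi:\Sigma^\omega\to\D$. Properties are
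compared and combined pointwise. Let
$\varPhi[s]=\{\varPhi(sg)\mid g\in\Sigma^\omega\}$. The \emph{safety closure}
and the \emph{co-safety closure} are
\[ \varPhi^*(f)=\inf_{s\prec f}\,\sup\varPhi[s]
   \qquad\text{and}\qquad
   \varPhi_*(f)=\sup_{s\prec f}\,\inf\varPhi[s]. \]
Both operations are monotone and idempotent, and
$\varPhi_*\leq\varPhi\leq\varPhi^*$. We use the characterizations proved
in~\cite{HMS23} as definitions.

\begin{definition}[Safety and liveness~\cite{HMS23}]
A property $\varPhi$ is \emph{safe} iff $\varPhi=\varPhi^*$, and \emph{co-safe}
iff $\varPhi=\varPhi_*$. It is \emph{live} iff $\varPhi^*(f)>\varPhi(f)$
whenever $\varPhi(f)<\top$, and \emph{co-live} iff $\varPhi_*(f)<\varPhi(f)$
whenever $\varPhi(f)>\bot$.
\end{definition}

Reversing the order of $\D$ exchanges each notion with its dual. We need two
elementary facts, together with their duals.

\begin{lemma}\label{lem:basic}
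Let $\varPhi$ be a property.
\begin{enumerate}
\item If $\varPhi=S\wedge\varTheta$ with $S$ safe, then
$\varPhi=\varPhi^*\wedge\varTheta$.
\item If $G$ is dense and $v\leq\varPhi$ on $G\cap s\Sigma^\omega$, then
$v\leq\varPhi^*$ on $s\Sigma^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $\varPhi\leq S$ we get $\varPhi^*\leq S^*=S$. Thus
$\varPhi\leq\varPhi^*\wedge\varTheta\leq S\wedge\varTheta=\varPhi$.
(2) Let $s\prec f$. Every $r\prec f$ has an extension in
$G\cap s\Sigma^\omega$, so $\sup\varPhi[r]\geq v$.
\qed\end{proof}

\section{Strong Liveness}
Liveness asks for one wrong lower bound that the ghost monitor never rejects.
We ask for such a bound below every strict overestimate of the value.

\begin{definition}[Strong liveness]
A property $\varPhi$ is \emph{strongly live at} $f$ iff
$v\wedge\varPhi^*(f)>\varPhi(f)$ for all $v>\varPhi(f)$. It is \emph{strongly
co-live at} $f$ iff $v\vee\varPhi_*(f)<\varPhi(f)$ for all $v<\varPhi(f)$. We
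omit ``at $f$'' when the condition holds at every trace.
\end{definition}

\begin{proposition}\label{prop:compare}
Every strongly live property is live, and the converse holds if $\D$ is totally
ordered. A property over a product of domains is strongly live iff each of its
coordinates is.
\end{proposition}
\begin{proof}
For the first claim take $v=\top$. In a total order, the minimum of two values
above $\varPhi(f)$ is above $\varPhi(f)$. In a product, closures are computed
coordinatewise. If all coordinates are strongly live and $v>\varPhi(f)$, apply
the definition to a coordinate in which $v$ is larger. Conversely, apply the
definition to the values $v$ that exceed $\varPhi(f)$ in one coordinate only.
\qed\end{proof}

The second example from the introduction separates the two notions.

\begin{example}
Let $\D=\{0,1\}^3$ and $\varPhi=(P,1_E,1_F)$, where $P(f)=1$ iff $\err$ does
not occur in $f$, and $1_E,1_F$ are characteristic functions. Then
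$\varPhi^*=(P,1,1)$ exceeds $\varPhi$ on every trace, so $\varPhi$ is live. It
is not strongly live, because $P$ is not live. The decomposition
$\varPhi=(P,1,1)\wedge(1,1_E,1_F)$ has a strongly live second part.
\qed\end{example}

The strongly live properties are those from which no safety part can be split
off.

\begin{lemma}[Cancellation]\label{lem:cancel}
If $\varPsi=S\wedge\varTheta$ with $S$ safe and $\varPsi$ strongly live at $f$,
then $\varTheta(f)=\varPsi(f)$. If $\varPsi$ is not strongly live, then
$\varPsi=\varPsi^*\wedge\varTheta$ for some $\varTheta\neq\varPsi$. The dual
statements hold for strong co-liveness.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, $\varTheta(f)\wedge\varPsi^*(f)=\varPsi(f)$, so
strong liveness at $f$ excludes $\varTheta(f)>\varPsi(f)$. For the second
claim, take $f$ and $v>\varPsi(f)$ with $v\wedge\varPsi^*(f)=\varPsi(f)$. Let
$\varTheta$ be $v$ at $f$ and equal to $\varPsi$ elsewhere.
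\qed\end{proof}

\subsection{Related Definitions of Quantitative Liveness}\label{sec:related}
In~\cite{BHMS23,BHMS25}, a property $\varPhi$ is \emph{top-live} iff
$\varPhi^*$ is constantly $\top$, and \emph{threshold-live} iff
$\{f\mid\varPhi(f)\geq v\}$ is dense for every $v$. Threshold liveness implies
top liveness, which implies strong liveness. However, these two notions are too
strict for a general decomposition theorem.

\begin{example}
Let $\D=[0,1]$. Let $\varPhi(f)=\frac12-\frac1{i+2}$ if the fixed letter occurs
exactly $i$ times in $f$, and $\varPhi(f)=0$ if $f\in E$. Then $\varPhi^*$ is
constantly $\frac12$. So $\varPhi$ is strongly live but not top-live, and by
Lemma~\ref{lem:cancel} it is its own only liveness part.
\qed\end{example}

\section{The Two-Sided Decomposition}
We begin with the first example from the introduction.

\begin{example}
Let $\Sigma=\{a,b,\done,\err\}$ and $\D=[0,1]$, and let $\freq(f)$ be the lower
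limit of the frequency of $a$ in the prefixes of $f$. If neither $\done$ nor
$\err$ occurs in $f$, let $\varPhi(f)=\freq(f)$. Otherwise let $\varPhi(f)$ be
$1$ or $0$ according to whether $\done$ or $\err$ comes first. Then
$\varPhi^*(f)$ is $0$ if $\err$ comes first and $1$ otherwise, while
$\varPhi_*(f)$ is $1$ if $\done$ comes first and $0$ otherwise. Hence
$\varPhi=\varPhi^*\wedge(\varPhi_*\vee\freq)$, and $\freq$ is live and co-live.
\qed\end{example}

One cannot obtain such a core by applying the construction of~\cite{HMS23} and
then its dual. For a constant property, the first step yields $\top$ and the
second yields $\bot$, which is not live. We need a liveness part that leaves
the lower bounds of the ghost monitor intact.

\begin{lemma}[Raising]\label{lem:raise}
For every property $\varPhi$ there is a live property $\varLambda$ such that
$\varPhi=\varPhi^*\wedge\varLambda$ and $\inf\varLambda[s]=\inf\varPhi[s]$ for
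all $s\in\Sigma^*$. In particular, $\varLambda_*=\varPhi_*$. If $\D$ is
meet-continuous, then $\varLambda$ is strongly live.
\end{lemma}
\begin{proof}
For values $u\leq v$, the set $K(u,v)=\{x\mid x\wedge v=u\}$ contains $u$. Let
$\rho(u,v)$ be a maximal element of $K(u,v)$ if there is one, and $u$
otherwise. Note that $\rho(u,v)\geq u$ and $\rho(u,u)=\top$. If $\D$ is
meet-continuous, then $K(u,v)$ is closed under suprema of nonempty chains, so
$\rho(u,v)$ is maximal by Zorn's lemma.

We raise $\varPhi$ first on $E$, and then on $F$ with respect to the new
closure:
\[
\varGamma(f)=\begin{cases}\rho(\varPhi(f),\varPhi^*(f))&f\in E,\\
\varPhi(f)&f\in F,\end{cases}
\qquad
\varLambda(f)=\begin{cases}\varGamma(f)&f\in E,\\
\rho(\varPhi(f),\varGamma^*(f))&f\in F.\end{cases}
\]
We have $\varPhi\leq\varGamma\leq\varLambda$, and hence
$\varPhi^*\leq\varGamma^*\leq\varLambda^*$. Let $\beta$ equal $\varPhi^*$ on
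$E$ and $\varGamma^*$ on $F$. Then $\varLambda(f)=\rho(\varPhi(f),\beta(f))$
for all $f$, and
\[ \varLambda\wedge\beta=\varPhi,\qquad \varPhi^*\leq\beta\leq\varLambda^*. \]
It follows that
$\varPhi\leq\varPhi^*\wedge\varLambda\leq\beta\wedge\varLambda=\varPhi$.

Next, we prove liveness. If $\beta(f)=\varPhi(f)$, then $\varLambda(f)=\top$.
Otherwise $\varLambda(f)\wedge\beta(f)\neq\beta(f)$, that is,
$\beta(f)\not\leq\varLambda(f)$. Since $\beta(f)\leq\varLambda^*(f)$, we get
$\varLambda^*(f)>\varLambda(f)$.

Now let $\D$ be meet-continuous, and suppose that $v>\varLambda(f)$ satisfies
$v\wedge\varLambda^*(f)=\varLambda(f)$. Then
\[ v\wedge\beta(f)=v\wedge\varLambda^*(f)\wedge\beta(f)
   =\varLambda(f)\wedge\beta(f)=\varPhi(f), \]
which contradicts the maximality of $\varLambda(f)$ in
$K(\varPhi(f),\beta(f))$. So $\varLambda$ is strongly live.

Finally, fix $s$ and let $w=\inf\varLambda[s]$. We use
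Lemma~\ref{lem:basic}(2) twice. On $E\cap s\Sigma^\omega$ we have
$w\leq\varLambda=\varGamma$, so $w\leq\varGamma^*$ on all of $s\Sigma^\omega$.
Therefore, on $F\cap s\Sigma^\omega$ we have
$w\leq\varLambda\wedge\varGamma^*=\varPhi$, so $w\leq\varPhi^*$ on all of
$s\Sigma^\omega$. Consequently $w\leq\varPhi^*\wedge\varLambda=\varPhi$ on
$s\Sigma^\omega$, which means $w\leq\inf\varPhi[s]$. The reverse inequality
follows from $\varPhi\leq\varLambda$.
\qed\end{proof}

We call the dual construction \emph{lowering}. It turns a property $\varLambda$
into a co-live property $\varPsi$ with $\varLambda=\varLambda_*\vee\varPsi$ and
$\varPsi^*=\varLambda^*$, and $\varPsi$ is strongly co-live if $\D$ is
join-continuous. Raising and then lowering gives our main result.

\begin{theorem}\label{thm:main}
For every value domain $\D$ and every property $\varPhi$, there is a property
$\varPsi$ such that
\[ \varPhi=\varPhi^*\wedge(\varPhi_*\vee\varPsi) \]
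and the following statements hold.
\begin{enumerate}
\item $\varPsi$ is live and co-live, and $\varPhi_*\vee\varPsi$ is live.
\item If $\D$ is meet-continuous, then $\varPhi_*\vee\varPsi$ is strongly live.
\item If $\D$ is continuous and modular, then $\varPsi$ is strongly live and
strongly co-live, and also $\varPhi=\varPhi_*\vee(\varPhi^*\wedge\varPsi)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Raise $\varPhi$ to $\varLambda$, and lower $\varLambda$ to $\varPsi$. Then
$\varPhi=\varPhi^*\wedge\varLambda$ and
$\varLambda=\varLambda_*\vee\varPsi=\varPhi_*\vee\varPsi$. This gives the
equation, item~2, and all of item~1 except the liveness of $\varPsi$. For that,
let $\varPsi(f)<\top$ and recall that $\varPsi\leq\varLambda$ and
$\varPsi^*=\varLambda^*$. If $\varPsi(f)<\varLambda(f)$, then
$\varPsi(f)<\varLambda^*(f)=\varPsi^*(f)$. If $\varPsi(f)=\varLambda(f)$, the
same inequality holds because $\varLambda$ is live.

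For item~3, lowering makes $\varPsi$ strongly co-live, and the second equation
is the modular law. To prove strong liveness, fix $f$ and let
$x=\varPhi_*(f)$ and $z=\varPsi^*(f)=\varLambda^*(f)$, so that $x\leq z$.
Suppose that $v\geq\varPsi(f)$ and $v\wedge z=\varPsi(f)$. By modularity,
\[ (x\vee v)\wedge z=x\vee(v\wedge z)=x\vee\varPsi(f)=\varLambda(f). \]
As $\varLambda$ is strongly live, $x\vee v=\varLambda(f)$. Hence
$v\leq\varLambda(f)\leq z$, and so $v=v\wedge z=\varPsi(f)$.
\qed\end{proof}

Two letters are necessary. Over a unary alphabet there is a single trace, and
no property is both live and co-live.

If only liveness and co-liveness are required, as on total orders, then a very
small change to $\varPhi$ produces a core.

\begin{proposition}\label{prop:countable}
For every property $\varPhi$ there is a live and co-live property $\varPsi$
that differs from $\varPhi$ on at most countably many traces and satisfies
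$\varPhi=\varPhi^*\wedge(\varPhi_*\vee\varPsi)
=\varPhi_*\vee(\varPhi^*\wedge\varPsi)$.
\end{proposition}
\begin{proof}
Let $U=\{f\mid\varPhi(f)=\varPhi^*(f)<\top\}$. Choose a countable
$U_0\subseteq U$ that meets every set $s\Sigma^\omega$ that $U$ meets. Let
$V=\{f\notin U_0\mid\varPhi(f)=\varPhi_*(f)>\bot\}$, and choose
$V_0\subseteq V$ in the same way. Let $\varPsi$ be $\top$ on $U_0$, $\bot$ on
$V_0$, and $\varPhi$ elsewhere. Both equations hold in each of the three cases.

We claim that $\varPhi(g)\leq\sup\varPsi[s]$ whenever $s\prec g$. For
$g\notin V_0$ this follows from $\varPhi(g)\leq\varPsi(g)$. For $g\in V_0$, the
value $\varPhi(g)$ is the supremum of $\inf\varPhi[r]$ over the prefixes
$r\prec g$ that extend $s$. Each $r\Sigma^\omega$ is uncountable, so it
contains some $g'\notin V_0$, and
$\inf\varPhi[r]\leq\varPhi(g')\leq\sup\varPsi[s]$. This proves the claim. Hence
$\varPsi^*\geq\varPhi^*$, and dually $\varPsi_*\leq\varPhi_*$.

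Let $\varPsi(f)<\top$. If $f\in V_0$, then
$\varPsi^*(f)\geq\varPhi(f)>\bot=\varPsi(f)$. Otherwise
$\varPsi(f)=\varPhi(f)$, and either $f\in U$ and $\varPsi^*(f)=\top$, or
$\varPsi^*(f)\geq\varPhi^*(f)>\varPhi(f)$. So $\varPsi$ is live. Now let
$\varPsi(f)>\bot$. If $f\in U_0$, then
$\varPsi_*(f)\leq\varPhi(f)<\top=\varPsi(f)$. Otherwise
$\varPsi(f)=\varPhi(f)$, and either $f\in V$ and $\varPsi_*(f)=\bot$, or
$\varPsi_*(f)\leq\varPhi_*(f)<\varPhi(f)$. So $\varPsi$ is co-live.
\qed\end{proof}

\subsection{Optimality}
To compare all conceivable decomposition theorems, we allow arbitrary safety
and co-safety parts.

\begin{definition}[Sufficient class]
A class $\mathcal{L}$ of properties over $\D$ is \emph{one-sided sufficient}
iff every property has the form $S\wedge\varPsi$ with $S$ safe and
$\varPsi\in\mathcal{L}$. It is \emph{two-sided sufficient} iff every property
has the form $S\wedge(C\vee\varPsi)$ with $S$ safe, $C$ co-safe, and
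$\varPsi\in\mathcal{L}$.
\end{definition}

\begin{theorem}\label{thm:least}
Over every value domain, a property belongs to all one-sided sufficient classes
iff it is strongly live. It belongs to all two-sided sufficient classes iff it
is strongly live and strongly co-live. Consequently:
\begin{enumerate}
\item If $\D$ is meet-continuous, the strongly live properties form the least
one-sided sufficient class.
\item If $\D$ is continuous and modular, the strongly live and strongly co-live
properties form the least two-sided sufficient class.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varPsi$ be strongly live and strongly co-live, and let
$\varPsi=S\wedge(C\vee\varTheta)$. Lemma~\ref{lem:cancel} gives
$C\vee\varTheta=\varPsi$, and its dual gives $\varTheta=\varPsi$. So every
two-sided sufficient class contains $\varPsi$.

If $\varPsi$ fails one of the two conditions, the same lemma gives
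$\varTheta\neq\varPsi$ with $\varPsi=\varPsi^*\wedge(\bot\vee\varTheta)$ or
$\varPsi=\top\wedge(\varPsi_*\vee\varTheta)$. Every other property $\varPhi$
equals $\top\wedge(\bot\vee\varPhi)$. So the class of all properties except
$\varPsi$ is two-sided sufficient.

The one-sided claim is proved in the same way, without the co-safety part.
Items 1 and 2 now follow from Theorem~\ref{thm:main}.
\qed\end{proof}

In particular, on total orders the theorem of~\cite{HMS23} is optimal among
one-sided decompositions, and the live and co-live properties form the least
class for two-sided ones.

\subsection{Beyond Continuous Modular Domains}
By Theorem~\ref{thm:least}, a least class exists iff the corresponding class of
strong properties is sufficient. Without meet-continuity this can fail, even on
a distributive lattice. In the next two examples we write $13$ for $\{1,3\}$,
and so on, and we fix a trace $f_0$.

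\begin{example}
Let $\D$ consist of the pairs $(X,n)$ with $X\subseteq123$ and $n\in\N$ such
that $n>0$ implies $X\supseteq12$, ordered componentwise, together with a new
top element. It is a distributive lattice, and it is complete because all
infima exist. Let $\varPhi(f_0)=(12,0)$. On the other traces let $\varPhi$ be
$(13,0)$ on $E$ and $(23,0)$ on $F$. Then $\varPhi^*$ is constantly $(123,0)$.

Suppose that $\varPhi=S\wedge M$ with $M=C\vee\varPsi$, where $S$ is safe and
$C$ is co-safe. Then $\varPhi=\varPhi^*\wedge M$, which forces $M=\varPhi$
outside $f_0$ and $M(f_0)=(12,n)$ for some $n$. Since
$C(f_0)\leq M_*(f_0)=\bot$, we have $\varPsi(f_0)=(12,n)$. Moreover,
$\varPsi^*(f_0)\leq M^*(f_0)=(123,n)$. The value $(12,n+1)$ shows that
$\varPsi$ is not strongly live. As $C=\bot$ is allowed, there is no least class
of either kind.
\qed\end{example}

Modularity cannot be dropped from the two-sided statement either.

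\begin{example}
Let $\D=\{\emptyset,1,2,12,13,14,25,1234,12345\}$, ordered by inclusion. This
family is closed under intersection, so it is a lattice. Let $\varPhi(f_0)=12$.
On the other traces let $\varPhi$ be $13$ on $E$ and $14$ on $F$. The closures
$\varPhi^*$ and $\varPhi_*$ are the constants $1234$ and $1$.

The property $\varPhi$ is strongly live, so $\varPhi=S\wedge(C\vee\varPsi)$
implies $\varPhi=C\vee\varPsi$, and hence $\varPhi=\varPhi_*\vee\varPsi$. This
forces $\varPsi=\varPhi$ outside $f_0$ and $\varPsi(f_0)\in\{12,2\}$. If
$\varPsi(f_0)=12$, then $\varPsi$ is not strongly co-live, since $2\vee1=12$.
If $\varPsi(f_0)=2$, then it is not strongly live, since $25\wedge1234=2$.
\qed\end{example}

On finite lattices, a failure of modularity costs only further alternations.

\begin{theorem}\label{thm:height}
Suppose that every chain in $\D$ has at most $h+1$ elements. Every property can
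be written as
\[ S_0\wedge(C_0\vee(S_1\wedge(C_1\vee\cdots(S_h\wedge(C_h\vee\varPsi))\cdots)))
\]
with all $S_i$ safe, all $C_i$ co-safe, and $\varPsi$ strongly live and
strongly co-live.
\end{theorem}
\begin{proof}
The domain is continuous. Let $\varTheta_0$ be the given property. Step $j$
produces $\varTheta_{j+1}$ from $\varTheta_j$, by raising if $j$ is even and by
lowering if $j$ is odd. This yields the expression with
$\varPsi=\varTheta_{2h+2}$. No step decreases the safety closure or increases
the co-safety closure.

Fix $f$, and call step $j$ \emph{idle} if $\varTheta_{j+1}(f)=\varTheta_j(f)$.
A raising step satisfies $\varTheta_j^*\wedge\varTheta_{j+1}=\varTheta_j$. If
it is not idle, then $\varTheta_{j+1}(f)\not\leq\varTheta_j^*(f)$, so the
safety closure at $f$ strictly increases. Hence at most $h$ raising steps, and
dually at most $h$ lowering steps, are not idle. So some step $j$ with
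$1\leq j\leq2h+1$ is idle.

Steps $j-1$ and $j$ are of opposite kinds, and each establishes one of the two
strong conditions at $f$. Both conditions persist when the value at $f$ stays
the same and the closures move outward. Thus $\varTheta_{j+1}$ satisfies both
at $f$. By Lemma~\ref{lem:cancel} and induction, all later steps are idle and
preserve both.
\qed\end{proof}

By repeated cancellation, such a core admits no other core at any nesting
depth. So Theorem~\ref{thm:height} also uses the least possible class.

\section{Decomposing Quantitative Automata}
We now ask how large the liveness part of a one-sided decomposition must be. An
\emph{automaton}~\cite{CDH10} has finitely many states, an initial state, and
finitely many transitions, each labeled by a letter and a rational weight.
Every state has at least one transition for every letter. The value of a run is
obtained from its weights by one of the value functions $\mathsf{LimInf}$,
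$\mathsf{LimSup}$, $\mathsf{LimInfAvg}$, and $\mathsf{LimSupAvg}$, that is, the
lower or upper limit of the weights or of their running averages. None of these
depends on a finite prefix of the run. The value $\calA(f)$ is the supremum of
the values of the runs on $f$. The value domain is a closed interval of
extended reals. As in~\cite{BHMS25}, the upper bound takes
$\tau=\sup_f\calA(f)$ as its top element. The lower bound holds for every
choice of the interval.

\begin{theorem}\label{thm:upper}
For every automaton $\calA$ with $n$ states, there is a live automaton $\calB$
with the same value function and at most $2^n+n^2+n+1$ states such that
$\calA=\calA^*\wedge\calB$.
\end{theorem}
\begin{proof}
Let $\mu$ be the least weight of $\calA$, and let $\theta(q)$ be the supremum
of the values of the runs that start in state $q$. For all four value
functions, $\theta(q)$ is the value of the best simple cycle reachable from
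$q$~\cite{CDH10}. So it is attained by a lasso with at most $n$ states. Let
$g_q$ be the trace that labels this lasso. For a nonempty set $X$ of states,
choose $q_X\in X$ that maximizes $\theta$. Let $X(s)$ be the set of states
reachable on $s$, and let
$Z=\{s\,g_{q_{X(s)}}\mid s\in\Sigma^*\}$. The set $Z$ is dense. If
$f=s\,g_{q_{X(s)}}$, then
\[ \calA^*(f)\leq\sup\calA[s]=\theta(q_{X(s)})\leq\calA(f), \]
so $\calA=\calA^*$ on $Z$.

The automaton $\calB$ consists of the following parts.
\begin{itemize}
\item A copy of $\calA$, and a sink that loops with weight $\mu$.
\item For each state $q$, a lasso that reads $g_q$ with weight $\tau$ and moves
to the sink on every unexpected letter.
\item The subset automaton of $\calA$, with weight $\mu$. Each nonempty set $X$
also receives copies of the transitions that leave the first state of the lasso
for $q_X$.
\item A new initial state, with copies of the transitions that leave the
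initial states of $\calA$ and of the subset automaton.
\end{itemize}
There are at most $n+1+n^2+(2^n-1)+1$ states. A run of $\calB$ either simulates
$\calA$, or has value $\mu$, or eventually stays in a lasso and has value
$\tau$. Runs of the last kind exist exactly on the traces in $Z$. Hence
$\calB=\tau$ on $Z$ and $\calB=\calA$ elsewhere. Therefore $\calB^*$ is
constantly $\tau$, and $\calA=\calA^*\wedge\calB$.
\qed\end{proof}

The subset construction is essentially unavoidable, whichever safety part is
used.

\begin{theorem}\label{thm:lower}
For every $k\geq2$ there is an automaton $\calA_k$ with $n=k^2+k+3$ states,
four letters, and weights $0$ and $1$, which defines the same property under
all four value functions and satisfies the following. If
$\calA_k=S\wedge\calB$ for a safe property $S$ and a live automaton $\calB$,
then $\calB$ has at least $2^{k^2-k}/k=2^{n-O(\sqrt n)}$ states.
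\end{theorem}
\begin{proof}
Let $m=k^2$ and $\Sigma=\{a,b,c,\#\}$. The states are the initial state
$\iota$, the states $q_0,\ldots,q_{m-1}$ and $p_0,\ldots,p_{k-1}$, a state $e$,
and a sink. The transitions are as follows.
\begin{itemize}
\item The state $\iota$ loops on $a,b,c$. On $b$ it may also move to $q_0$.
\item For $i<m-1$, the state $q_i$ moves to $q_{i+1}$ on $a,b,c$. The state
$q_{m-1}$ moves to $q_0$ on $a,b$. Every $q_i$ moves to $p_{i\bmod k}$ on $\#$.
\item The state $p_j$ moves to $p_{(j+1)\bmod k}$ on every letter. On $\#$, the
state $p_0$ may also move to $e$.
\item The state $e$ loops on $a$.
\end{itemize}
All missing transitions lead to the sink, which loops on every letter. The loop
on $e$ has weight $1$, and all other weights are $0$. The weights of each run
are eventually constant, so the four value functions agree. The traces that
have value $1$ from $p_j$ form the set
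\[ P_j=\{r\,\#\,a^\omega\mid r\in\Sigma^*,\ |r|+j\equiv0\pmod k\}. \]
The sets $P_0,\ldots,P_{k-1}$ are dense and pairwise disjoint.

For $X\subseteq\{0,\ldots,m-1\}$, let $s_X$ be the word of length $m$ whose
$(m-i)$th letter is $b$ if $i\in X$, and $a$ otherwise. Let $t_X$ be the same
word with $c$ in place of $b$. The states reachable on $s_X$ are $\iota$ and
the $q_i$ with $i\in X$. A run that reads $t_Y$ from $q_i$ is in $q_{m-1}$ when
it reads the $(m-i)$th letter. So it ends in the sink if $i\in Y$, and in $q_i$
otherwise. The state $\iota$ only loops on $t_Y$, and moves to the sink on
$\#$. Hence, for every trace $g$,
\begin{equation}\label{eq:value}
\calA_k(s_Xt_Y\#g)=1\quad\text{iff}\quad
g\in P_{i\bmod k}\text{ for some }i\in X\setminus Y.
\end{equation}
Since each $P_j$ is dense, $\calA_k^*(s_Xt_Y\#g)=1$ whenever
$X\setminus Y\neq\emptyset$.

Let $\calA_k=S\wedge\calB$ as in the statement. Then
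$\calB\geq\calA_k\geq0$ and $S\geq\calA_k^*$. For each $X$ there is a trace
$g_X$ with $\calB(s_Xt_X\#g_X)>0$, since otherwise $\calB^*=\calB=0<\top$ on
all extensions of $s_Xt_X\#$, contrary to liveness. Fix a run of $\calB$ with
positive value on $s_Xt_X\#g_X$, and let $\sigma_X$ be its state after $s_X$.
Let $j_X$ be the index $j$ with $g_X\in P_j$, or $0$ if there is none. Let
$R_j=\{i<m\mid i\equiv j\pmod k\}$. We claim that the map
\[ X\mapsto(\sigma_X,\ j_X,\ X\cap R_{j_X}) \]
is injective.

Suppose that $X\neq Y$ have the same image, and assume by symmetry that
$X\setminus Y\neq\emptyset$. Let $f=s_Xt_Y\#g_Y$. Follow the run for $X$ up to
$\sigma_X=\sigma_Y$, and then the run for $Y$. The result is a run on $f$ with
positive value, so $\calB(f)>0$. Also $S(f)\geq\calA_k^*(f)=1$, and hence
$\calA_k(f)>0$. By~\eqref{eq:value}, $g_Y\in P_{i\bmod k}$ for some
$i\in X\setminus Y$. The sets $P_j$ are disjoint, so $i\bmod k=j_Y=j_X$. Thus
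$i$ belongs to $X\cap R_{j_X}$ but not to $Y\cap R_{j_Y}$, a contradiction.

Each $R_j$ has $k$ elements. So if $\calB$ has $N$ states, then
$N\cdot k\cdot2^k\geq2^{k^2}$.
\qed\end{proof}

The proof uses only that the value of a run of $\calB$ ignores finite prefixes.
It therefore applies also to the boolean decomposition of the B\"uchi automaton
$\calA_k$ with accepting state $e$, even if the liveness part may use a parity,
Rabin, Streett, or Muller condition.

\begin{remark}
Theorem~\ref{thm:lower} contradicts the polynomial-time decomposition of
nondeterministic automata stated in~\cite[Thm.~9.11]{BHMS25}. As described
in~\cite{CHMS25}, that construction adds a top-weighted copy of a best cycle of
each strongly connected component. But one run on such a cycle does not certify
that $\calA(f)=\calA^*(f)$, because another run may keep the closure high. The
sink of $\calA_k$ is a component of this kind. Our theorem does not affect the
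decompositions of deterministic automata in~\cite{BHMS25}.
\end{remark}

\section{Conclusion}
Every quantitative property is built from its two closures and a core that is
both live and co-live. On continuous modular domains we identified the least
class of cores, and on finite lattices the same class suffices after a bounded
number of alternations. For nondeterministic automata, we determined the size
of the liveness part up to a factor of $2^{O(\sqrt n)}$.

Three questions remain open. The first is to characterize the complete lattices
that admit a least sufficient class. The second is to close the remaining gap
for automata. The third is to decide for which automata the two-sided core can
itself be chosen to be an automaton, and at what size.

\end{document}
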